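# Early Dark Energy in $F(R)$ Gravity: An Exact Obstruction and a Realization at Negative Curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when metric $F(R)$ gravity can produce an early dark energy era without conflict with local tests of gravity, using two approaches. In the first, we derive an exact inequality for the geometric energy fraction, valid for flat homogeneous solutions with scalaron oscillations of any amplitude. It shows that this fraction can grow appreciably before recombination only if the Ricci scalar becomes negative. For stable models with $F(0)=0$, a late-time de Sitter point and initial data compatible with nucleosynthesis, we prove that this does not happen. The fraction then grows by at most $10^{-5}$, whereas the Hubble tension calls for about $10^{-1}$. In the second approach we allow a bare cosmological constant and modify $F(R)$ only at $R<0$. We characterize the dark energy histories that fast scalaron oscillations can generate, and we reconstruct $F(R)$ for each of them, with an error estimate. An elementary example coincides with $R-2\Lambda+R^2/6M^2$ for all $R\ge0$ and has a ten percent early dark energy peak at matter-radiation equality. Both results concern the homogeneous background. The example has a parametric resonance at short wavelengths, whose nonlinear outcome we leave open.

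## I. Introduction

The $\Lambda$ Cold Dark Matter ($\Lambda$CDM) model accounts for most cosmological data, but the Hubble constant that it infers from the Cosmic Microwave Background is lower than the locally measured one. A much studied remedy is early dark energy [1–3]. In the version relevant to the $H_0$-tension, this component is negligible at nucleosynthesis, rises to about ten percent of the total density near matter-radiation equality, and then disappears.

$F(R)$ gravity is a natural place to look for such a component, since its scalar mode, the scalaron, can drive both inflation [4] and the late-time acceleration [5–7]. Nojiri, Odintsov and Oikonomou [8] proposed that one function $F(R)$ could describe all three eras. They set up a reconstruction equation, which they left unsolved, and suggested early dark energy terms on qualitative grounds. Their numerical study covered redshifts $z\le10$.

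The closest later work is that of Chen, Katsuragawa, Nojiri and Qiu [9]. They assumed that the scalaron follows the minimum of its effective potential, and found that local tests then exclude a useful amount of early dark energy. They left open whether nonperturbative dynamics can evade this conclusion. Related restrictions are known for smooth late-time backgrounds [10] and for a smooth geometric dark matter component [11].

In this work we shall answer that question at the background level. In Section II we remove the adiabatic assumption and exclude an early dark energy era in the class with $F(0)=0$, to which the explicit unified models of Ref. [8] belong. In Section III we show that the exclusion fails once a bare cosmological constant is allowed, and we solve the reconstruction problem in the regime of fast oscillations. In Section IV we present an explicit model with all three eras.

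Several ingredients of the construction are known. An oscillating scalaron can act as dark matter [12]. A step of $F_R$ near $R=0$ was used in Ref. [7], where its height is of order unity and it leads to a kinetic-dominated reheating era [13]. A passage from dust-like to stiff behavior also occurs for rotating axions [14]. The adiabatic description of an oscillating scalar in Einstein gravity is given in Refs. [15,16], and recovering a potential by Abel inversion is classical [17]. Our contributions are the exact inequality, an averaging estimate for the full $F(R)$ equations that is uniform in the shape of $F$, and the resulting early dark energy models.

## II. Obstruction to Early Dark Energy in $F(R)$ Gravity: An Exact Approach

Let us consider the action
$$S=\int d^4x\sqrt{-g}\left(\frac{F(R)}{2\kappa^2}+\mathcal L_{\rm matter}\right)\tag{1}$$
in an expanding flat Friedmann-Robertson-Walker space-time filled with dust and radiation, $\rho=\rho_{\rm m}+\rho_{\rm r}$. We write $F_R=dF/dR$ and $U=RF_R-F$. The Friedmann and trace equations are
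$$3F_RH^2+3H\dot F_R=\kappa^2\rho+\frac U2,\qquad 3\left(\ddot F_R+3H\dot F_R\right)=\kappa^2\rho_{\rm m}+2U-RF_R .\tag{2}$$

We fix a reference curvature $R_*>0$ and rescale $F$ and $\kappa^2$ together so that $F_R(R_*)=1$. We put $\chi=F_R-1$ and $U_*=U(R_*)$, and we make two assumptions.

1. On an interval of curvatures containing $R_*$ and the solution, $F_{RR}>0$ and $U\ge0$. Also $F_R>0$ on the solution.
2. On the solution, $\chi\le\epsilon$ for a constant $\epsilon\ge0$.

The conditions on $F_R$ and $F_{RR}$ are the usual stability conditions. Since $dU/dR=RF_{RR}$, the condition $U\ge0$ is automatic if the interval reaches $R=0$ and $F(0)\le0$.

The second assumption expresses the local tests, which limit the growth of $F_R$ between dilute and dense environments. The Solar System allows $\epsilon=10^{-10}$ when $R_*$ is the Galactic curvature, and screening of the Galaxy suggests $\epsilon=10^{-6}$ when $R_*$ is the present cosmological curvature [5]. If the solution exceeds the largest tested curvature $R_2$, convexity gives $F_R\le F_R(R_2)+U/R_2$, so $\epsilon$ need only be increased by the maximum of $U/R_2$. We do not assume that $|\chi|$ is small, or that $R$ is close to $\kappa^2\rho_{\rm m}$.

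Let a prime denote the derivative with respect to the conformal time $\eta$, and introduce the constants $A_{\rm r}=\kappa^2\rho_{\rm r}a^4/3$ and $A_{\rm m}=\kappa^2\rho_{\rm m}a^3/3$. The definition of $R$ and Eqs. (2) become
$$a''=\frac{a^3R}{6},\qquad a'(aF_R)'=A_{\rm r}+A_{\rm m}a+\frac{a^4U}{6},\qquad (aF_R)''=A_{\rm m}+\frac{a^3}{6}\left(4U-RF_R\right).\tag{3}$$
We now pass to the variables
$$s=a\left(1+\frac\chi2\right),\qquad v=a\chi ,$$
in which the scalaron resembles a conformally coupled field. The second of Eqs. (3) reads
$$s'^2=A_{\rm r}+A_{\rm m}s+\mathcal E,\qquad \mathcal E=\frac{v'^2}{4}-\frac{A_{\rm m}v}{2}+\frac{a^4U}{6}.\tag{4}$$
This is the Friedmann equation of Einstein gravity for the scale factor $s$, with an additional component whose fraction is
$$\Omega_{\rm S}=\mathcal E/s'^2 .$$
The other two equations give $s''=A_{\rm m}/2+a^3(4U-\chi R)/12$. Differentiating the first of Eqs. (4), we obtain the exact balance law
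$$\mathcal E'=\frac{a^3s'}{6}\left(4U-\chi R\right).\tag{5}$$

Let us record some consequences of these equations. The product $a'(aF_R)'$ is positive, so both factors stay positive, and $s'$ is their mean. Hence
$$0<a'<2s',\qquad s'^2\ge\frac{\kappa^2\rho a^4}{3}.\tag{6}$$
From Eq. (4) and $v\le\epsilon a$ we also have
$$\frac{v'^2}{4}+\frac{a^4U}{6}\le\left(\Omega_{\rm S}+\frac\epsilon2\right)s'^2,\qquad -\frac{\epsilon a}{2}\le a-s\le\frac{\mathcal E}{A_{\rm m}} .\tag{7}$$
Thus $\mathcal E$ controls the departure of $a(\eta)$, and so of the sound horizon, from Einstein gravity. It also controls the geometric density $\rho_{\rm G}=3H^2/\kappa^2-\rho$ of Ref. [8], because $\kappa^2\rho_{\rm G}a^4/3=-a'v'+a^4U/6$.

We now bound the right-hand side of Eq. (5). As a function of $\chi$, the potential $U$ is convex, with slope $R$ and value $U_*$ at $\chi=0$. Therefore $U\le U_*+\chi R$. Let $R_-=\max(-R,0)$ and
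$$P=\epsilon R+(\epsilon-\chi)R_- .$$
For $R\ge0$ we have $P=\epsilon R$. For $R<0$ we have $P=\chi R$, which is positive because $\chi<0$ there. In both cases $P\ge0$ and $P\ge\chi R$, so that
$$\mathcal E'\le\frac23U_*a^3s'+\frac12s'a^3P,\qquad s''\ge-\frac{a^3P}{12}.\tag{8}$$

The essential observation is that $a^3R=6a''$ is a total derivative. Spikes of positive curvature therefore have a bounded integrated effect, however high and frequent they are. Starting at any time $\eta_i$ and using $a'<2s'$, we find
$$\int_{\eta_i}^{\eta}a^3P\,d\tilde\eta\le12Ds'(\eta),\qquad D\equiv\epsilon+\frac{1}{12s'(\eta)}\int_{\eta_i}^{\eta}a^3(\epsilon-\chi)R_-\,d\tilde\eta .\tag{9}$$
The second of Eqs. (8) then gives $s'(\tilde\eta)\le(1+D)s'(\eta)$ for $\eta_i\le\tilde\eta\le\eta$. We insert this in the first of Eqs. (8) and integrate, using $\int a^3ds\le a^3s$:
$$\mathcal E(\eta)\le\mathcal E(\eta_i)+6D(1+D)s'^2+\frac23U_*a^3s .\tag{10}$$
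Finally we divide by $s'^2$ and use Eq. (6) and $s\le(1+\epsilon/2)a$. With $\Omega_i=\max\{\Omega_{\rm S}(\eta_i),0\}$, every solution satisfying the two assumptions obeys
$$\boxed{\ \Omega_{\rm S}(\eta)\le(1+D)^2\,\Omega_i+6D(1+D)+(2+\epsilon)\frac{U_*}{\kappa^2\rho}\ }\tag{11}$$

If $R\ge0$ throughout, then $D=\epsilon$. The last term in Eq. (11) is of the order of the late-time dark energy fraction when $R_*$ is the present curvature. Up to this term and terms of order $\epsilon$, Eq. (10) says that the geometric energy dilutes at least as fast as radiation. Any early dark energy era must therefore involve negative curvature.

Let us now show that negative curvature is inaccessible when the late-time dark energy is purely geometric. Suppose that $F(0)=0$, that $F_{RR}>0$ for $R>0$, and that there is a de Sitter point $0<R_{\rm dS}\le R_*$, where $RF_R=2F>0$. By convexity,
$$F_R(0^+)\le\frac{F(R_{\rm dS})}{R_{\rm dS}}=\frac{F_R(R_{\rm dS})}{2}\le\frac12 .$$
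So the solution can reach $R=0$ only if $F_R$ falls to $1/2$.

Assume that $F_R(\eta_i)>1/2$, and that the right-hand side of Eq. (11) with $D=\epsilon$ is smaller than $1/9-\epsilon/2$ during the period considered. As long as $F_R>1/2$ we have $R>0$, and Eqs. (7) and (11) give $|v'|<2s'/3$. Consequently
$$\left[a\left(F_R-\tfrac12\right)\right]'=\tfrac34\left(v'+\tfrac23s'\right)>0 .\tag{12}$$
The bracket starts positive and increases, so it cannot vanish. Hence $R>0$ and $D=\epsilon$ during the whole period, whatever the form of $F$ at negative curvature.

For the application we take $\eta_i$ after electron-positron annihilation. The initial conditions above are then mild, since $\Omega_i=1/9$ corresponds to almost one extra neutrino species, and $F_R=1/2$ to a doubled Newton constant. Moreover $F(R_*)>0$ implies $U_*<R_*$. Taking for $R_*$ the present curvature, about $10\kappa^2\rho_{\rm m}^{(0)}$, and $\epsilon=10^{-6}$, we arrive at
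$$\Omega_{\rm S}(z)\le\Omega_i+10^{-5}\qquad\text{for } z\ge1100 .\tag{13}$$
If only the Solar System bound is used, with $R_*/\kappa^2=10^{-24}\,{\rm g/cm^3}$, then $10^{-5}$ is replaced by $10^{-3}$.

The explicit unified models of Ref. [8] all have $F(0)=0$. For any values of their parameters, they therefore either violate the above viability conditions or have no early dark energy era. The same holds for any other term that preserves $F(0)=0$.

## III. Realization of Early Dark Energy at Negative Curvature: A Reconstruction Approach

The previous section points to models with $F(0)<0$ and with structure at $R<0$. Let us therefore take
$$F(R)=R-2\Lambda+f(R),\qquad \Lambda>0,$$
with $f$ convex and $f\ge f(0)=0$. We keep the notation $\chi=F_R-1$. Then $U=2\Lambda+2V$, where
$$V(\chi)=\tfrac12\sup_R\left[\chi R-f(R)\right]$$
is convex, $V\ge V(0)=0$, and $V_\chi=R/2$. We assume that $V$ is continuously differentiable and has bounded sublevel sets.

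### The averaged evolution

We define
$$E\equiv\kappa^2\rho_{\rm E}=\frac34\dot\chi^2+V,\qquad \Omega_{\rm E}=\frac{E}{\kappa^2\rho+\Lambda+E},\qquad \bar H=\frac{d}{dt}\ln\left(a\sqrt{1+\chi}\right).$$
For small $|\chi|$, the rate $\bar H$ governs the growth of the scale factor, while $H$ oscillates around it. Eqs. (2) become, without approximation,
$$3(1+\chi)\bar H^2=\kappa^2\rho+\Lambda+V+\frac{3\dot\chi^2}{4(1+\chi)},\tag{14}$$
$$3\ddot\chi+2(1+\chi)V_\chi=\kappa^2\rho_{\rm m}+4\Lambda+4V-9H\dot\chi ,\tag{15}$$
and they imply
$$\dot E=-\frac92\bar H\dot\chi^2+B\dot\chi,\qquad B=\frac{3(E-V)}{1+\chi}+\frac{\kappa^2\rho_{\rm m}}{2}+2\Lambda+2V-\chi V_\chi .\tag{16}$$

Let $L(E)$ be the length of the interval on which $V\le E$. Since $V$ is convex, $L$ is nonnegative, nondecreasing and concave. The action of an undamped oscillation is
$$J(E)=\oint\frac32\dot\chi\,d\chi=2\sqrt3\int_{V\le E}\sqrt{E-V}\,d\chi=\sqrt3\int_0^E\frac{L(u)\,du}{\sqrt{E-u}},\tag{17}$$
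and its period is $T=dJ/dE$. Substituting $u=Ey$ and using that $L$ is nondecreasing while $L(E)/E$ is nonincreasing, we obtain
$$\frac43\le\frac{J}{\sqrt{3E}\,L}\le2,\qquad \frac12\le\frac{ET}{J}\le\frac32 .\tag{18}$$
In particular $T$ is comparable to $L/\sqrt E$.

Our small parameter is
$$\sigma=\sup\frac{L(E)}{\Omega_{\rm E}},$$
taken along the solution. Note that $|\chi|\le L\le\sigma$. We shall prove that $a^3J$ is nearly conserved when $\sigma$ is below a numerical constant. The potentials we need have walls of very different steepness, so the estimate must not depend on the shape of $V$. All constants in the $O$ symbols below are pure numbers.

Consider a cycle that starts at $\chi=0$ with $\dot\chi>0$ and energy $E_0$, and evaluate $L$, $J$ and $T$ at $E_0$. We suppose provisionally that $|E/E_0-1|\le K\sigma$, where the number $K$ is fixed below and $K\sigma^{1/3}\le1/2$. Then $|\chi|\le2L$ and $\kappa^2\rho+\Lambda+E=O(\sigma E_0/L)$. The argument has three steps.

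1. *Duration of the cycle.* Where $V\le(1-\sigma^{2/3})E_0$, the velocity does not vanish, and it differs from the undamped one by a factor $1+O(K\sigma^{1/3})$. In the two remaining end regions, convexity gives $|V_\chi|\ge V/|\chi|\ge E_0/4L$, whereas the right-hand side of Eq. (15) is $O(\sigma E_0/L)$. The acceleration there points inward and is at least of order $E_0/L$, while the speed is $O(\sigma^{1/3}\sqrt{E_0})$. So the field turns exactly once in each end region and spends a time $O(\sigma^{1/3}T)$ in it. The cycle therefore closes after a time $T[1+O(K\sigma^{1/3})]$. Applied to undamped motion, the same argument gives $T(E)=T[1+O(K\sigma^{1/3})]$ throughout the assumed energy range.

2. *Variation within the cycle.* By the first step, the total variations of $\chi$ and $V$ are at most $4L$ and $8E_0$. Eq. (14) gives $\bar H=O(\sqrt{\sigma E_0/L})$. Each term of Eq. (16) thus changes $E$ by $O(\sigma E_0)$, with a constant independent of $K$. Choosing $K$ larger than the sum of these constants justifies the provisional bound, by continuity. The number of $e$-foldings in the cycle is of order $\nu=\bar HT\sim L/\sqrt{\Omega_{\rm E}}$, so $L=O(\nu)$ and $\nu=O(\sigma)$. Hence $\rho_{\rm m}$ varies by a fraction $O(\nu)$, and $\bar H$ by a fraction $O(\sigma)$.

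3. *Net change over the cycle.* If $E$ and $\rho_{\rm m}$ are frozen at their initial values, $B$ depends only on $\chi$ and $\oint B\,d\chi=0$. The remainder is $O(L)(\sigma E_0+\nu\kappa^2\rho_{\rm m})=O(\sigma\nu E_0)=O(\sigma\bar HJ)$. The integral of $\frac32\dot\chi^2$ over the cycle lies between the two values $J(E_0\pm K\sigma E_0)$, so it equals $J[1+O(\sigma)]$ by Eq. (18). The energy therefore changes by $-3\bar HJ[1+O(\sigma)]$.

It follows that in one cycle $\ln J$ changes by $-3\bar HT[1+O(\sigma^{1/3})]$, while $\ln a$ changes by $\bar HT[1+O(\sigma^{1/3})]$. Incomplete cycles at the two ends contribute $O(\sigma)$, by the second step. Summing over the cycles and using Eq. (14), we obtain
$$\left|\ln\frac{a^3J(E)}{a_i^3J(E_i)}\right|\le C\sigma^{1/3}\left(1+\ln\frac a{a_i}\right),\qquad 3\bar H^2=\left(\kappa^2\rho+\Lambda+E\right)\left[1+O(\sigma)\right],\tag{19}$$
with $C$ independent of $F$.

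By Eq. (18), the error in $\ln E$ is at most twice that in $\ln J$. By continuity, it therefore suffices to check the smallness of $\sigma$ on the averaged solution $a^3J={\rm const}$. On that solution the equation of state parameter is
$$w_{\rm E}=\frac{J}{ET}-1,\qquad -\frac13\le w_{\rm E}\le1 .\tag{20}$$
This component can grow relative to radiation, but it cannot accelerate the expansion.

### The reconstruction

Let us prescribe a history $\rho_{\rm E}(a)$ that decreases smoothly from infinity to zero, and express $n=a^{-3}$ as a function of $E=\kappa^2\rho_{\rm E}$. We need $J\propto n$. Eq. (17) is an Abel equation, whose unique solution is
$$L=\delta\,\ell(E),\qquad \ell(E)=\int_0^E\frac{dn}{du}\,\frac{du}{\sqrt{E-u}},\tag{21}$$
with $J=\sqrt3\,\pi\delta\,n$ and $\delta>0$ arbitrary. It is thus necessary that $\ell$ be nondecreasing and concave.

This condition is also sufficient. Choose $E_1$ larger than all the energies of interest, and define
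$$\boxed{\ F(R)=R-2\Lambda+\frac{R^2}{6M^2}+F_{\rm EDE}(R),\qquad F_{\rm EDE}(R)=\max_{0\le E\le E_1}\left[\delta\,\ell(E)\,R_--2E\right]\ }\tag{22}$$
The function $F_{\rm EDE}$ is convex and vanishes for $R\ge0$. Because $\ell$ is concave, the potential generated by $F_{\rm EDE}$ alone has the sublevel sets $-\delta\ell(E)\le\chi\le0$ for $E\le E_1$.

Adding $R^2/6M^2$ replaces this potential by its infimal convolution with $\frac34M^2\chi^2$. This makes $V_\chi$ Lipschitz, and widens each sublevel set by at most $2\sqrt{E/3}/M$ on each side. Hence $J=\sqrt3\,\pi\delta\,n+O(E/M)$.

On a given finite range of redshifts, the model (22) therefore reproduces the prescribed history with a relative error $O(\sigma^{1/3})$ per $e$-folding, plus $O(\sqrt E/M\delta\ell)$. The first error is reduced by decreasing $\delta$. For the inflationary value $M\simeq3\times10^{22}\,$eV we have $H/M<10^{-37}$ from nucleosynthesis onward, so both errors can be very small at once.

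If $F_{\rm EDE}$ has a corner, one may average $F_{\rm EDE}(R+q)$ over $0\le q\le R_s$ with a smooth weight. The result is smooth, convex and still zero for $R\ge0$. This changes $V$ by at most $\delta\ell(E_1)R_s/2$, which is arbitrarily small. The smoothed model has $F_{RR}\ge1/3M^2$ everywhere.

We conclude that *the histories generated by the averaged dynamics are exactly those for which $\ell$ in Eq. (21) is nondecreasing and concave, and none of them requires a change of $F$ at positive curvature.*

Let us give two examples. A constant $w_{\rm E}$ in the range $-1/3<w_{\rm E}\le1$ gives $\ell\propto E^{(1-w_{\rm E})/[2(1+w_{\rm E})]}$. In the relevant range of negative curvatures we then have
$$F_{\rm EDE}\propto|R|^{2(1+w_{\rm E})/(1+3w_{\rm E})} .$$

The second example is a constant fraction throughout the radiation and matter eras. This is the high-redshift form of the Doran-Robbers history [1], whose reconstruction was attempted in Ref. [8]. With $x=a_{\rm eq}/a$ and suitable units, $E=x^3+x^4$ and $n=x^3$. Writing $g=\sqrt E\,dn/dE$, we have
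$$\ell(E)=\int_0^1\frac{g(Ey)\,dy}{\sqrt{y(1-y)}},\qquad \frac{dg}{dE}=\frac{3}{2x^{3/2}\sqrt{1+x}\,(3+4x)}\cdot\frac{9+16x+8x^2}{(3+4x)^2}.$$
Both factors in $dg/dE$ are positive and decreasing in $x$. So $g$, and with it $\ell$, is increasing and concave, and Eq. (22) realizes this history.

## IV. Inflation with Early and Late-time Dark Energy: An Explicit Model

For a transient era we choose $\delta\ell(E)=\Delta+2\sqrt{E/3}/m$, with constants $\Delta\ll1$ and $m\ll M$. Eq. (22) becomes
$$F(R)=R-2\Lambda+\frac{R^2}{6M^2}+\begin{cases}0,&R\ge0,\\[2pt] \Delta|R|+\dfrac{R^2}{6m^2},&-R_1\le R<0,\end{cases}\tag{23}$$
where $R_1=2m\sqrt{3E_1}$ and the last term continues along its tangent for $R<-R_1$. The potential has a flat bottom of width $\Delta$ between two quadratic walls.

Up to relative corrections of order $m/M$, the action is $J=2\sqrt3\,\Delta\sqrt E+\pi E/m$. Solving $a^3J={\rm const}$ gives
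$$\kappa^2\rho_{\rm E}=E_c\left[\sqrt{1+\left(\frac{a_c}{a}\right)^3}-1\right]^2,\qquad w_{\rm E}=\left[1+\left(\frac{a_c}{a}\right)^3\right]^{-1/2},\qquad E_c=\frac{3\Delta^2m^2}{\pi^2}.\tag{24}$$
The constant $a_c$ is set by the initial amplitude of the oscillation. We treat this amplitude as a free initial condition, as is done for the field displacement in Refs. [2,3], and we do not derive it from reheating.

The component behaves as dust for $a\ll a_c$ and dilutes as $a^{-6}$ for $a\gg a_c$. Its parameter $w_{\rm E}$ increases with time, while that of dust plus radiation, $1/[3(1+a/a_{\rm eq})]$, decreases. The ratio $\rho_{\rm E}/\rho$ therefore has a single maximum, where the two are equal. The position of the peak is fixed by $a_c$ and its height by $\Delta m$, so both can be chosen freely.

Let us put a peak of $\Omega_{\rm E}=0.1$ at $z_{\rm eq}=3400$. There $w_{\rm E}=1/6$, so $(a_c/a_{\rm eq})^3=35$ and $E=25E_c$. With $\bar H(z_{\rm eq})\simeq2.4\times10^{-28}\,$eV, this requires
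$$\Delta\,m=\frac{\pi}{5\sqrt{10}}\,\bar H(z_{\rm eq})\simeq5\times10^{-29}\ {\rm eV}.$$
Substitution in Eq. (24) gives the following values.

| $z$ | $10^9$ | $2\times10^4$ | $3400$ | $1090$ | $100$ | $0$ |
|---|---|---|---|---|---|---|
| $\Omega_{\rm E}$ | $10^{-6}$ | $0.042$ | $0.10$ | $0.043$ | $7\times10^{-5}$ | $2\times10^{-11}$ |

At fixed matter and radiation densities, the integrand of the sound horizon is multiplied by $\sqrt{1-\Omega_{\rm E}}$, so the sound horizon is reduced.

As an example, take $\Delta=10^{-26}$, $m\simeq5\times10^{-3}\,$eV and $\delta\ell(E_1)=10^{-17}$. For all $0\le z\le10^9$ we then have $|F_R-1|<10^{-17}$ and $\sigma<10^{-11}$. An early dark energy of ten percent is thus compatible with an extremely small variation of the gravitational coupling.

The remaining properties follow because every solution of $R-2\Lambda+R^2/6M^2$ gravity with $R>0$ is an exact solution of the model (23).

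1. Inflation is that of the Starobinsky model, with $n_s\simeq1-2/N$ and $r\simeq12/N^2$ [4,7].
2. There is a stable de Sitter point at $R=4\Lambda$. By Eq. (24), the late-time expansion approaches that of the $\Lambda$CDM model.
3. In static weak fields, $R$ is a Yukawa average of $\kappa^2\rho_{\rm m}+4\Lambda$ and is therefore positive. The fifth force has range $1/M$, and $F_R-1<10^{-80}$ at the density of water. The static constraints used in Ref. [9] are satisfied.

Another important issue is the behavior of perturbations, and here the construction has a real limitation. The averaged fluid has a positive adiabatic sound speed squared, $c_s^2=w_{\rm E}(1+w_{\rm E})/2$. However, anharmonic oscillations can amplify short wavelengths [3,18,19].

Neglecting the expansion and the metric perturbations, a mode of physical wavenumber $k$ obeys $\ddot\chi_k+(k^2+\frac23V_{\chi\chi})\chi_k=0$. In each cycle the background spends a time $\tau=\sqrt3\,\Delta/\sqrt E$ on the flat bottom and $\pi/m$ on the soft wall. For $M\to\infty$, the hard wall only reverses the signs of $\chi_k$ and $\dot\chi_k$. With $\omega^2=k^2+m^2$, half the trace of the transfer matrix is
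$$-\cos\left(k\tau+\frac{\pi\omega}{m}\right)+\frac{(\omega-k)^2}{2k\omega}\,\sin k\tau\,\sin\frac{\pi\omega}{m}.\tag{25}$$
Its modulus exceeds unity when $k\tau+\pi\omega/m$ is a multiple of $\pi$ and $\sin k\tau\ne0$, so resonance bands exist.

Since $m\gg H$, we expect the oscillation to fragment, possibly well before $a_c$. In other scalar models, fragmentation leaves a radiation-like component [19]. That would still fade after equality, but it would change the history (24), and we have not established it here. Eq. (24) is a result about homogeneous classical solutions, and it should not be fitted to data without a nonlinear analysis.

## V. Conclusions

In this paper we investigated whether $F(R)$ gravity can contain an early dark energy era between inflation and the late-time acceleration, without assuming that the scalaron follows its potential minimum.

In the first approach we derived the exact inequality (11). It shows that, under the stability conditions and the local bounds on $F_R$, no solution with $R\ge0$ has such an era. For stable models with $F(0)=0$ and a de Sitter point, we showed that solutions with acceptable initial data keep $R>0$ up to recombination. This closes, for that class, the nonperturbative possibility left open in Ref. [9].

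In the second approach we showed that the exclusion does not extend to all $F(R)$ backgrounds. With a bare cosmological constant, the negative-curvature branch can generate every history that passes the concavity test following Eq. (21), and Eq. (22) gives the required function. The model (23) contains Starobinsky inflation, an early dark energy peak of adjustable height and redshift, and a $\Lambda$CDM late-time era, and it satisfies the static local tests.

We do not claim that this model resolves the $H_0$-tension. Deciding that requires the nonlinear evolution of the resonant modes and a comparison with the Cosmic Microwave Background data.
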